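# A short proof of Kieburg's formula for the Efetov–Wegner terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg expressed the Fourier transform of a $U(p|q)$-invariant function of a Hermitian supermatrix as an eigenvalue integral containing all Efetov–Wegner boundary terms. We give a short direct proof. We make the supermatrix block triangular instead of diagonal. This changes only the odd integration variables, so it creates no boundary terms. The ordinary Harish-Chandra–Itzykson–Zuber formula and Cauchy's determinant then give the result, and every Efetov–Wegner term comes from $\partial_{\bar z}(1/z)=\pi\delta$. We obtain both forms of Kieburg's formula, with the constant, for all dimensions and all Wick rotations.

## 1. Known results and what is new

Diagonalizing a supermatrix in a Berezin integral produces boundary terms, named after Efetov [6] and Wegner (see [5]). Rothstein [15] and Alldridge, Hilgert and Palzer [1] describe such terms for general changes of variables, but evaluating them for a given change is a separate problem.

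For Hermitian supermatrices, the term with no boundary contribution is the supersymmetric Itzykson–Zuber integral. It is due to Guhr [7, 8] and to Alfaro, Medina and Urrutia [2]; see [14] for a recent derivation. The boundary term was known in dimension $1|1$ [7, 12]. Boundary terms for Gaussian weights are also discussed in [16]. Kieburg, Kohler and Guhr [12], extending an idea of Wegner, wrote the odd integration of an invariant function as a differential operator built from radial Laplacians.

The complete formula, for all dimensions and arbitrary invariant functions, is the main theorem of Kieburg [11, Section 5]. His is the only derivation I know. It has four stages:

1. A determinantal formula is proved for averages of ratios of characteristic polynomials in an auxiliary random matrix ensemble.
2. These averages are mapped to superspace by the generalized Hubbard–Stratonovich transformation, and the case $1|1$ is evaluated separately.
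3. Comparing the two expressions gives the kernel for functions that factorize over the eigenvalues.
4. For general functions, this kernel is checked against a boundary value problem. The problem uses the radial super-Laplacian and the Cauchy-like integral theorems for supermatrices.

**What is new** is a proof that needs none of these stages. It treats an arbitrary invariant function directly, and supersymmetry enters through a single block-matrix identity. Its only other inputs are the four classical facts in Section 3. The proof also gives a precise meaning to the hypothesis "sufficiently integrable" of [11]: the integrals in the formula should converge absolutely. The hypothesis of analyticity at zero is not needed.

The triangularization is an odd analogue of the use of the Schur decomposition for complex random matrices [13]. Our intermediate identity (9) appears at the end of [11, Section 5], where it is deduced from the main theorem. Here it is proved directly and the theorem is deduced from it.

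## 2. The theorem

### Superfunctions

Let $p\ge q\ge1$. Fix a Wick rotation $\omega=e^{i\psi}\notin\mathbb R$ and put $s=\operatorname{sign}(\sin\psi)$. Let

$$
E=\mathrm{Herm}(p)\times\omega\,\mathrm{Herm}(q),\qquad K=U(p)\times U(q).
$$

We consider supermatrices

$$
\rho=\begin{pmatrix}A&\xi\\ \eta&B\end{pmatrix},\qquad (A,B)\in E,
$$

where the entries $\xi_{kj},\eta_{jk}$ ($1\le k\le p$, $1\le j\le q$) are independent Grassmann generators. A *superfunction* $F$ is a polynomial in these generators with coefficients in $C^\infty(E,\mathbb C)$. As usual, it is evaluated at even nilpotent shifts of $A$ and $B$ by Taylor's formula.

We call $F$ *invariant* if $F(U\rho U^{-1})=F(\rho)$ for $U\in U(p|q)$. We use this only for $U\in K$ and for

$$
U_\theta=\begin{pmatrix}1&0\\ \theta&1\end{pmatrix},\qquad \theta\text{ odd}.
$$

Invariance under $U_\theta$ follows from invariance under $\exp i\left(\begin{smallmatrix}0&\zeta^\dagger\\ \zeta&0\end{smallmatrix}\right)$. Indeed, the entries of $\zeta$ and $\zeta^\dagger$ are independent generators, so we may put $\zeta^\dagger=0$ and $i\zeta=\theta$ in that identity.

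### Eigenvalues

Let $T\subset E$ be the subspace of diagonal matrices, with points $r=(x,y)\in\mathbb R^p\times(\omega\mathbb R)^q$. Writing $y_j=\omega t_j$, we set

$$
dy_j=\omega\,dt_j,\qquad \partial_{y_j}=\omega^{-1}\partial_{t_j},\qquad \delta(y_j)=\omega^{-1}\delta(t_j),\qquad dr=dx\,dy .
$$

Let $\kappa=\operatorname{diag}(a,b)$ with $a\in\mathbb C^p$ and $b\in\mathbb C^q$, and put

$$
e_\kappa=e^{-i\operatorname{Str}\kappa\rho}=\exp\Big(-i\sum_k a_kA_{kk}+i\sum_j b_jB_{jj}\Big).
$$

Let $\Pi$ be the set of all $pq$ pairs $\alpha=(k,j)$. For each pair define

$$
r_\alpha=x_k-y_j,\qquad \kappa_\alpha=a_k-b_j,\qquad D_\alpha=\partial_{x_k}+\partial_{y_j},\qquad \delta_\alpha=\delta(x_k)\delta(y_j).
$$

For $N\subset\Pi$, the symbols $r_N,\kappa_N,D_N,\delta_N$ denote the products over $\alpha\in N$. With $\Delta(x)=\prod_{k<l}(x_k-x_l)$, put

$$
W(r)=\Delta(x)\Delta(y),\qquad S(r)=\frac{W(r)}{r_\Pi}.
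$$

Thus $S^2$ is the usual Berezinian of the diagonalization.

Let $F_N\in C^\infty(E)$ be the coefficient of $\prod_{(k,j)\in N}\xi_{kj}\eta_{jk}$ in $F$. We write $F_0$ for $F_\emptyset$, and $f$ for the restriction of $F_0$ to $T$. The Fourier transform of $F$ is

$$
\widehat F(\kappa)=\int e^{-i\operatorname{Str}\kappa\rho}F(\rho)\,d[\rho]
=(2\pi)^{-pq}\int_E e_\kappa F_\Pi\,dA\,dB .
$$

Here $dA=\prod_k dA_{kk}\prod_{k<l}d\operatorname{Re}A_{kl}\,d\operatorname{Im}A_{kl}$, and $dB$ is $\omega^{q^2}$ times the same measure for $\omega^{-1}B$.

### The determinant

A *matching* is a set $M\subset\Pi$ of $q$ pairs, no two of which have the same $k$ or the same $j$. For a family $(u_\alpha)_{\alpha\in\Pi}$, consider the following $p\times p$ determinant, with columns indexed by $k$, and its expansion along the first $q$ rows:

$$
\operatorname{Det}(u_\alpha):=\det\begin{bmatrix}(u_{(k,j)})_{1\le j\le q}\\[2pt] (x_k^{\,l-1})_{1\le l\le p-q}\end{bmatrix}
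=\sum_M w_M\prod_{\alpha\in M}u_\alpha . \tag{1}
$$

Up to sign, $w_M$ is the Vandermonde determinant of the variables $x_k$ not used by $M$.

In all our applications, $u_{(k,j)}$ involves only the variables $x_k$ and $y_j$. *The factors in each term of (1) then involve disjoint sets of variables.* So (1) also makes sense when the $u_\alpha$ are differential operators or distributions.

**Theorem** (Kieburg's formula). *Let $F$ be an invariant superfunction, and let*

$$
C=(-1)^{(p+q)(p+q-1)/2}\,2^{-pq}\,(i\pi)^{[(p-q)^2-(p+q)]/2}.
$$

*Then*

$$
S(\kappa)\widehat F(\kappa)=C\int_T e_\kappa\,\operatorname{Det}\Big(\frac{-i}{\kappa_\alpha r_\alpha}D_\alpha\Big)f\;dr, \tag{I}
$$

$$
S(\kappa)\widehat F(\kappa)=C\int_T e_\kappa\,\operatorname{Det}\Big(\frac1{r_\alpha}-\frac{2\pi s\,\delta_\alpha}{\kappa_\alpha}\Big)f\;dr. \tag{II}
$$

*Each formula holds at every $\kappa\in\mathbb C^{p+q}$ for which its integrals converge absolutely. This means that $e_\kappa F_\Pi\in L^1(E)$ and that, for every matching $M$,*

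- *for* (I), *$e_\kappa w_M r_M^{-1}D_Mf\in L^1(T)$;*
- *for* (II), *$e_\kappa w_M r_{M\setminus N}^{-1}\delta_N f$ is a finite measure for every $N\subset M$.*

*If some $\kappa_\alpha$ vanishes, the formulas are read with denominators cleared, that is, multiplied through by $\kappa_\Pi$.*

All the convergence conditions hold if, for example, the coefficients of $e_\kappa F$ decay faster than any power. For (I) this follows from (7) below. For (II) it follows because $1/r_\alpha$ is locally integrable in the $(x_k,y_j)$-plane.

The Efetov–Wegner terms are the terms of (II) that contain a factor $\delta_\alpha$.

**Comparison with the notation of [11].** There $p=k_1$ and $q=k_2$. Since $f$ is symmetric in $x$ and in $y$, we may average the kernels of (I) and (II) over the permutations of $x$ and of $y$. Dividing by $S(\kappa)S(r)^2$ then gives the two expressions for $\widehat\varphi_{k_1/k_2}(-ir,\kappa)$ in [11, Section 5].

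In the second expression, Kieburg distributes $e_\kappa$ over the rows and columns. He also multiplies $1/r_\alpha$ by the indicator $\chi$ of $\kappa_\alpha\ne0$. This changes nothing, because that term carries the factor $\kappa_\alpha$ once denominators are cleared.

Our $C$ is the constant printed in [11]. It corresponds to the normalization $\int\eta\,d\eta=(2\pi)^{-1/2}$ of [12], which we have used. With $\int\eta\,d\eta=1$, both $\widehat F$ and $C$ are multiplied by $(2\pi)^{pq}$.

## 3. Four classical facts

**(a) Substitution in a Grassmann algebra** [4]. Let $\zeta_1,\dots,\zeta_n$ be odd elements of the Grassmann algebra on $\theta_1,\dots,\theta_n$. Suppose that $J=\det(\partial\zeta_k/\partial\theta_l)$ is invertible. Then for every Grassmann polynomial $g$,

$$
\int g(\zeta)\,d\zeta=\int g(\zeta(\theta))\,J^{-1}\,d\theta ,
$$

where each integral extracts the top coefficient. This is a purely algebraic identity.

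**(b) The ordinary Harish-Chandra–Itzykson–Zuber formula** [9, 10]. If $G$ is a continuous, compactly supported, $K$-invariant function on $E$, then for all $\kappa$,

$$
W(\kappa)\int_E e_\kappa G\,dA\,dB=c\int_T e_\kappa WG\,dr,\qquad c=(i\pi)^{\binom p2}(-i\pi)^{\binom q2}. \tag{2}
$$

To get this form, diagonalize each block. On $\mathrm{Herm}(n)$, with normalized Haar measure $dU$, the standard formulas are

$$
dA=\frac{\pi^{\binom n2}}{1!\cdots n!}\,\Delta(x)^2dx\,dU,\qquad
\int e^{\operatorname{tr}(\lambda UxU^*)}dU=1!\cdots(n-1)!\,\frac{\det(e^{\lambda_kx_l})}{\Delta(\lambda)\Delta(x)} .
$$

Use $\lambda=-ia$ for $A$ and $\lambda=i\omega b$ for $\omega^{-1}B$. The $n!$ terms of each determinant contribute equally, and the powers of $\omega$ cancel.

**(c) The Cauchy–Vandermonde determinant** (see [3]).

$$
S=\varepsilon\operatorname{Det}(1/r_\alpha)=\varepsilon\sum_M\frac{w_M}{r_M},\qquad \varepsilon=(-1)^{\binom p2}. \tag{3}
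$$

Indeed, $r_\Pi\operatorname{Det}(1/r_\alpha)$ is a polynomial of the same degree as $W$, alternating in $x$ and in $y$. It is therefore a constant multiple of $W$. Taking the residue at $x_1=y_1$ reduces $(p,q)$ to $(p-1,q-1)$ with a factor $(-1)^{p-1}$. Induction down to the Vandermonde case $q=0$ gives $\varepsilon$.

Note that the constant of the theorem is $C=\varepsilon\, c\,(i/2\pi)^{pq}$.

**(d) The Cauchy–Pompeiu formula.** As distributions in the $(x_k,y_j)$-plane,

$$
D_\alpha\frac1{r_\alpha}=2\pi i s\,\delta_\alpha . \tag{4}
$$

This is $\partial_{\bar z}(1/z)=\pi\delta^2(z)$ in the coordinate $z=x_k-\omega t_j$. In that coordinate, $D_\alpha=2i\omega^{-1}\sin\psi\;\partial_{\bar z}$ and $\delta^2(z)=\delta(x_k)\delta(t_j)/|\sin\psi|$.

## 4. Proof of the theorem

### Step 1. Triangularization

Let $\theta$ be a $q\times p$ matrix of Grassmann generators, and put

$$
A'=A+\xi\theta,\qquad B'=B-\theta\xi,\qquad \eta(\theta)=\theta A-B\theta+\theta\xi\theta .
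$$

Multiplying out gives

$$
\begin{pmatrix}A&\xi\\ \eta(\theta)&B\end{pmatrix}
=\begin{pmatrix}1&0\\ \theta&1\end{pmatrix}
\begin{pmatrix}A'&\xi\\ 0&B'\end{pmatrix}
\begin{pmatrix}1&0\\ -\theta&1\end{pmatrix}. \tag{5}
$$

On block upper triangular matrices, $F$ does not depend on the upper right block. This is because conjugation by $\operatorname{diag}(e^{i\tau}1_p,1_q)\in K$ multiplies that block by $e^{i\tau}$ and fixes the others. Hence

$$
F\begin{pmatrix}A&\xi\\ \eta(\theta)&B\end{pmatrix}=F_0(A+\xi\theta,\;B-\theta\xi). \tag{6}
$$

Steps 2 and 3 read off two coefficients of $F$ from (6).

### Step 2. The coefficient of a matching

Let $M$ be a matching. In (6), take $(A,B)=r\in T$ and set $\xi_{kj}=\theta_{jk}=0$ for $(k,j)\notin M$.

Then $\theta\xi\theta=0$, so $\eta(\theta)_{jk}=(x_k-y_j)\theta_{jk}$. The matrices $A'$ and $B'$ are diagonal: for each $(k,j)\in M$, both $x_k$ and $y_j$ are shifted by $\xi_{kj}\theta_{jk}$. Comparing the coefficients of $\prod_{(k,j)\in M}\xi_{kj}\theta_{jk}$ gives

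$$
r_MF_M=D_Mf\qquad\text{on }T. \tag{7}
$$

In particular, $r_M^{-1}D_Mf$ extends smoothly to all of $T$.

### Step 3. The top coefficient

Let $R(A,B)$ be the determinant of the linear map $X\mapsto XA-BX$ on $q\times p$ matrices. It is a $K$-invariant polynomial, and $R=r_\Pi$ on $T$.

Fix $(A,B)\in E$ with $R(A,B)\neq0$. Replacing $\theta$ by $\theta+X$, with $X$ odd, changes $\eta(\theta)$ to first order by $XA'-B'X$. So the substitution $(\xi,\theta)\mapsto(\xi,\eta(\theta))$ has Jacobian determinant $R(A',B')$, which is invertible. By fact (a) and (6),

$$
F_\Pi=\mathcal D\,(F_0/R)\qquad\text{where }R\ne0, \tag{8}
$$

with

$$
\mathcal DG(A,B):=\text{the coefficient of }\prod_{(k,j)\in\Pi}\xi_{kj}\theta_{jk}\ \text{ in }\ G(A+\xi\theta,B-\theta\xi).
$$

By Taylor's formula, $\mathcal D$ is a differential operator with constant coefficients, homogeneous of order $pq$. It preserves $K$-invariance, because for $(u,v)\in K$ the substitution $(\xi,\theta)\mapsto(u\xi v^{-1},v\theta u^{-1})$ has determinant one. For the same reason, $F_\Pi$ is $K$-invariant.

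We claim that $W\,\mathcal DG=D_\Pi(WG)$ on $T$ for every $K$-invariant $G\in C_c^\infty(E)$. This is a case of Harish-Chandra's formula for radial parts [9], and it follows quickly from (2). We have

$$
e_\kappa(A',B')=e_\kappa(A,B)\exp\Big(-i\sum_{k,j}(a_k-b_j)\,\xi_{kj}\theta_{jk}\Big).
$$

So $\mathcal D$ on $E$ and $D_\Pi$ on $T$ both multiply $e_\kappa$ by $(-i)^{pq}\kappa_\Pi$. Applying (2) to $\mathcal DG$ and to $G$, and integrating by parts, we get

$$
c\int_Te_\kappa W\,\mathcal DG
=i^{pq}\kappa_\Pi\,W(\kappa)\int_Ee_\kappa G
=c\,i^{pq}\kappa_\Pi\int_Te_\kappa WG
=c\int_Te_\kappa\,D_\Pi(WG).
$$

The functions $e_\kappa$ include all Fourier characters of $T$, so the claim follows.

Now let $r\in T$ with $r_\Pi\neq0$. Choose a smooth $K$-invariant cutoff, compactly supported in $\{R\ne0\}$ and equal to one near $r$. Apply the claim to the product of this cutoff with $F_0/R$. By (8),

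$$
WF_\Pi=D_\Pi(Sf)\qquad\text{at the points of }T\text{ where }r_\Pi\ne0. \tag{9}
$$

### Step 4. Removing the singularities

Insert (3) into (9). For $\alpha\in M$, the derivation $D_\alpha$ annihilates $r_\alpha$, and the other factors of $w_M/r_M$ depend on other variables. So, where $r_\Pi\ne0$, equation (7) gives

$$
D_M\Big(\frac{w_M}{r_M}f\Big)=\frac{w_M}{r_M}D_Mf=w_MF_M .
$$

Writing $D_\Pi=D_{\Pi\setminus M}D_M$ in the term indexed by $M$, we obtain

$$
\boxed{\;WF_\Pi=\varepsilon\sum_MD_{\Pi\setminus M}\big(w_MF_M\big).\;} \tag{10}
$$

Both sides are smooth, and they agree on a dense set. Hence **(10) holds on all of $T$.**

We also need (10) with the derivatives moved off $f$. The function $h=w_M/r_M$ is locally integrable, and $w_MF_M=h\,D_Mf$ almost everywhere. Apply the product rule for distributions once for each $\alpha\in M$:

$$
h\,D_Mf=\sum_{N\subset M}(-1)^{|N|}D_{M\setminus N}\big(f\,D_Nh\big).
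$$

The factors of $h$ involve disjoint variables, so (4) gives $D_Nh=(2\pi is)^{|N|}\,w_M\,r_{M\setminus N}^{-1}\,\delta_N$. Therefore, as distributions on $T$,

$$
WF_\Pi=\varepsilon\sum_M\sum_{N\subset M}D_{\Pi\setminus N}\Big((-2\pi is)^{|N|}\,w_M\,r_{M\setminus N}^{-1}\,\delta_N\,f\Big). \tag{11}
$$

### Step 5. Integration by parts

Both (10) and (11) are finite sums of the form

$$
WF_\Pi=\varepsilon\sum_\nu D_{\Pi\setminus N_\nu}\,\mu_\nu .
$$

Each $e_\kappa\mu_\nu$ is a finite measure, by the hypothesis for (I) in the first case and for (II) in the second.

Choose a $K$-invariant $\phi\in C_c^\infty(E)$ equal to one near $0$, and put $\phi_n(A,B)=\phi(A/n,B/n)$. Apply (2) to $\phi_nF_\Pi$ and integrate by parts. Since $-D_\alpha(e_\kappa g)=e_\kappa(i\kappa_\alpha-D_\alpha)g$, this gives

$$
W(\kappa)\int_Ee_\kappa\phi_nF_\Pi
=\varepsilon c\sum_\nu\int_T e_\kappa\,\mu_\nu\;\Big[\prod_{\alpha\notin N_\nu}(i\kappa_\alpha-D_\alpha)\Big]\phi_n .
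$$

As $n\to\infty$, the functions $\phi_n$ tend to one boundedly, and their derivatives tend to zero uniformly. By dominated convergence,

$$
W(\kappa)\widehat F(\kappa)=C\sum_\nu(-i)^{|N_\nu|}\,\kappa_{\Pi\setminus N_\nu}\int_Te_\kappa\,\mu_\nu . \tag{12}
$$

This is the theorem with denominators cleared. To see this, divide by $\kappa_\Pi$, which leaves a factor $-i/\kappa_\alpha$ for each $\alpha\in N_\nu$.

For (10), we have $N_\nu=M$ and $\mu_\nu=w_Mr_M^{-1}D_Mf$. Thus

$$
S(\kappa)\widehat F(\kappa)=C\int_Te_\kappa\sum_Mw_M\prod_{\alpha\in M}\Big(\frac{-i}{\kappa_\alpha r_\alpha}D_\alpha\Big)f\,dr .
$$

By (1), this is (I).

For (11), each $\alpha\in N$ carries the factor $(-2\pi is)(-i/\kappa_\alpha)=-2\pi s/\kappa_\alpha$. Thus

$$
S(\kappa)\widehat F(\kappa)=C\int_Te_\kappa\sum_Mw_M\sum_{N\subset M}\ \prod_{\alpha\in M\setminus N}\frac1{r_\alpha}\ \prod_{\alpha\in N}\frac{-2\pi s\,\delta_\alpha}{\kappa_\alpha}\;f\,dr .
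$$

The sum over $N$ equals $\prod_{\alpha\in M}(1/r_\alpha-2\pi s\,\delta_\alpha/\kappa_\alpha)$. By (1), this is (II). $\qquad\blacksquare$

## 5. Remarks

**The origin of the boundary terms.** Identity (9) holds almost everywhere, but in general it fails as an identity of distributions. The distributional derivative $D_\Pi(Sf)$ is the part of (11) with $N=\emptyset$, and it yields the supersymmetric Itzykson–Zuber kernel. The Efetov–Wegner terms are the Fourier transform of the difference between the pointwise and the distributional derivative.

**A check of the constant.** Take $p=q$, $s=1$, and $a=b$ with distinct entries. In the cleared form of (II), only the term with $N=\{(1,1),\dots,(p,p)\}$ survives. It gives

$$
\widehat F(\kappa)=2^{-p(p-1)}(-i)^{p^2}f(0).
$$

This agrees with the Cauchy-like integral theorem of [12, Section IV], which was not used above.

**The case $p<q$.** As in [11], we assumed $p\ge q$. For $p<q$, index the columns of (1) by $j$, use the rows $(u_{(k,j)})_{k\le p}$ and $(y_j^{l-1})_{l\le q-p}$, and take matchings of $p$ pairs. Exchanging $x$ and $y$ in (3) gives $\varepsilon=(-1)^{\binom q2+pq+p}$. The proof is otherwise unchanged, with $C=\varepsilon c\,(i/2\pi)^{pq}$.

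**Finite smoothness.** The proof uses only that the coefficients of $F$ of degree $n$ in $\xi$ are of class $C^{pq-n}$. These are the derivatives already needed to define $F(U_\theta\rho U_\theta^{-1})$ by Taylor's formula.
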